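\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
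\newcommand{\fm}{\mathfrak{m}}
\newcommand{\T}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}

\title[Garsia--Haiman modules and the common basis conjecture]
{Peter--Weyl type decomposition for Garsia--Haiman modules and the common basis conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khoroshkin and Makedonskyi conjectured that the Garsia--Haiman modules of all Young diagrams with $N$ cells admit a common basis, or equivalently generate a distributive lattice. We disprove this conjecture for every $N\ge 8$: four explicit modules already generate an infinite lattice. We also determine the relative position of these four modules. To this end we restrict the Procesi bundle to a quadric surface in the Hilbert scheme of points and show that it is a sum of six standard bundles. The multiplicities are Euler pairings, which we compute from specialized Macdonald polynomials.
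\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to decide whether one basis of the polynomial ring can be compatible with all Garsia--Haiman modules of a given size. Such a basis exists for hooks and for diagrams with two rows. We show that in general it does not, and that the obstruction comes from the Pl\"ucker relation on a Grassmannian inside the Hilbert scheme of points in the plane.

Let $R_N=\CC[x_1,y_1,\dots,x_N,y_N]$. The cells of a partition $\mu$ are the pairs $(a,b)$ with $b\ge 0$ and $0\le a<\mu_{b+1}$. For $\mu\vdash N$, the Garsia--Haiman module $M_\mu\subset R_N$ is the span of all partial derivatives of the determinant $\det(x_i^ay_i^b)_{1\le i\le N,\,(a,b)\in\mu}$ (see \cite{GH}). We write $J_\mu\subset R_N$ for the ideal of polynomials $g$ such that $g(\partial)$ kills this determinant. Haiman \cite{H1} proved that $\dim M_\mu=N!$ and that the bigraded Frobenius character of $M_\mu$ is the modified Macdonald polynomial $\widetilde H_\mu$.

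The relative position of the subspaces $M_\mu$ was examined by Bergeron and Garsia \cite{BG}. Their ``Science Fiction'' heuristic predicts a common basis for the modules of the diagrams obtained by removing a corner from one fixed diagram. It also predicts that any $k$ of these modules intersect in dimension $N!/k$. The latter statement was proved for hooks by Armon \cite{Ar}, for two rows by Khoroshkin and Makedonskyi \cite{KM2} (see also \cite{KM1}), and in general by Guo, Kang, Su and Xiong \cite{GKSX}. The following extension of the former statement was proposed in the introduction of \cite{KM2}.

\begin{conjecture}[Khoroshkin--Makedonskyi]
For every $N$ the ring $R_N$ has a bihomogeneous basis such that each $M_\mu$, $\mu\vdash N$, is spanned by a part of it. Equivalently, the modules $M_\mu$, $\mu\vdash N$, generate a distributive lattice of subspaces.
\end{conjecture}

In \cite{KM2} the conjecture is proved for the family of diagrams with at most two rows. It is also recorded there that it holds for hooks by \cite{ARR,Ar} and has been checked by computer for $N\le 5$.

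Our argument resembles the proof of the Peter--Weyl theorem for Iwahori groups of Feigin, Khoroshkin, Makedonskyi and Orr \cite{FKMO}. There an $\Ext$ vanishing criterion tells when a module is built from standard objects. The multiplicities are Euler pairings, which are computed by specialized Macdonald polynomials, and the outcome is a description of a ring of functions. Similar steps appear here for vector bundles on quadrics. No theorem of \cite{FKMO} applies in this setting, so we begin with the required criterion.

Let $G\subset\PP^5$ be a smooth quadric and let $D\subset G$ be a tangent hyperplane section, which is a quadric cone. Let $\Sigma\simeq\PP^1\times\PP^1$ be a hyperplane section of $D$ missing the vertex. Thus $\Sigma\subset\PP(V)$ with $\dim V=4$, and we put $\cT=(V\T\cO_\Sigma)/\cO(-1)$. The \emph{standard bundles} on $\Sigma$ are
\[
\cO,\qquad \cT,\qquad \cO(1,0),\qquad \cO(0,1),\qquad \cT^*(1),\qquad \cO(1)=\cO(1,1).
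\]

\begin{theoremA}[Theorem \ref{thm:criterion}]\label{thmA}
Let $E$ be a globally generated vector bundle on $G$ with $E^*(1)\simeq E$. Assume that $\Ext^1_X(E|_X,\cO_X)=0$ for $X=D$ and for every plane $X\subset D$. Then
\[
E|_\Sigma\simeq\bigl(\cO\oplus\cO(1)\bigr)^{\oplus a}\oplus\bigl(\cO(1,0)\oplus\cO(0,1)\bigr)^{\oplus b}\oplus\bigl(\cT\oplus\cT^*(1)\bigr)^{\oplus c},
\]
where $c=-\chi(G,E(-2))$, $a=\chi(G,E(-1))+2c$ and $b=\frac12\rk E-a-3c$.
\end{theoremA}

Now let $N\ge 8$ and consider the partitions
\begin{equation}\label{eq:four}
\mu^1=(N-4,3,1),\quad \mu^2=(N-5,3,1,1),\quad \mu^3=(N-5,2,2,1),\quad \mu^4=(N-4,2,2).
\end{equation}
We abbreviate $M_i=M_{\mu^i}$ and $J_i=J_{\mu^i}$. The four monomial ideals of these shapes lie on a surface $\Sigma\subset D\subset G$ as above, contained in the Hilbert scheme of $N$ points in $\CC^2$. The rings $R_N/J_i$ are the corresponding fibers of the Procesi bundle $\cP$. Our second result is a Peter--Weyl type decomposition of the ring of functions on the union of the four schemes $\operatorname{Spec}R_N/J_i$.

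\begin{theoremA}[Theorem \ref{thm:PW}, Corollary \ref{cor:ring}]\label{thmB}
The bundle $\cP|_G$ satisfies the assumptions of Theorem \ref{thmA}, with $(a,b,c)=\frac{N!}{72}\,(19,14,1)$. One has isomorphisms of vector spaces
\[
R_N/(J_1\cap J_2\cap J_3\cap J_4)\simeq H^0(\Sigma,\cP)\simeq\bigoplus_{\Delta}\CC^{[\cP:\Delta]}\T H^0(\Sigma,\Delta),
\]
where $\Delta$ runs over the standard bundles and $[\cP:\Delta]$ is the multiplicity of $\Delta$ in $\cP|_\Sigma$.
\end{theoremA}

Theorem \ref{thmB} reduces the relative position of the modules $M_i$ to linear algebra for six bundles. By a \emph{configuration} we mean a vector space with four ordered subspaces. For $S\subset\{1,2,3,4\}$, let $\one_S$ be the one-dimensional configuration whose $i$-th subspace is nonzero exactly for $i\in S$. Let $\bF$ be the three-dimensional space $\CC^4/\CC(1,1,1,1)$ with the images of the four coordinate lines. We call $\{1,2\},\{2,3\},\{3,4\},\{4,1\}$ the \emph{edges}.

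\begin{theoremA}[Theorem \ref{thm:config}, Corollary \ref{cor:main}]\label{thmC}
For $N\ge 8$, the configuration $(\sum_iM_i;\,M_1,M_2,M_3,M_4)$ is the direct sum of $N!/72$ copies of
\begin{equation}\label{eq:config}
\bF\ \oplus\ \one_{\{1,2,3,4\}}^{\oplus 19}\ \oplus\bigoplus_{|S|=3}\one_S\ \oplus\bigoplus_{S\text{ an edge}}\one_S^{\oplus 15}\ \oplus\bigoplus_{|S|=1}\one_S^{\oplus 19}.
\end{equation}
The lattice generated by $M_1,\dots,M_4$ maps onto the lattice of all subspaces of $\QQ^3$. In particular, it is infinite and not distributive, and the Khoroshkin--Makedonskyi conjecture is false for every $N\ge 8$.
\end{theoremA}

Besides Haiman's theorems \cite{H1,H2}, we use one recent result, namely the case $k=2$ of the $N!/k$ theorem \cite{GKSX}. That theorem concerns diagrams lying on a projective space in the Hilbert scheme. It does not cover the pairs $\mu^1,\mu^3$ and $\mu^2,\mu^4$, which differ in two cells. Our argument does not decide the conjecture for the two remaining values $N=6$ and $N=7$.

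The plan of the paper is the following. In Section \ref{sec:quadrics} we work with vector bundles on quadrics and prove Theorem \ref{thmA}. Section \ref{sec:Procesi} recalls Haiman's results and treats the Procesi bundle on lines and planes. In Section \ref{sec:Macdonald} we compute the Euler characteristics from Macdonald polynomials. In Section \ref{sec:GH} we verify the criterion for the Procesi bundle and deduce Theorems \ref{thmB} and \ref{thmC}.

\section{Standard bundles on quadrics}\label{sec:quadrics}

This section contains the homological part of the argument and does not involve Hilbert schemes. We work over $\CC$, and $\PP(V)$ is the space of lines in $V$. Restrictions and pullbacks of vector bundles are often omitted from the notation. We use repeatedly the following theorem of Castelnuovo and Mumford. Let $F$ be a coherent sheaf on $\PP^2$ with $H^1(F(-1))=H^2(F(-2))=0$. Then $F$ is globally generated, and $H^p(F(j))=0$ for $p>0$, $j\ge -p$.

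\subsection{The quadric cone}
Let $\Sigma\subset D\subset G$ be as in the introduction. In suitable coordinates $D=\{s_1s_3=s_2s_4\}\subset\PP^4$ and $\Sigma=D\cap\{s_0=0\}$. The planes in $D$ form two families. Each family is parametrized by $\PP^1$, covers $D$, and gives a small resolution
\begin{equation}\label{eq:resolution}
\PP^1\xleftarrow{\ q\ }\widetilde D\longrightarrow D,
\end{equation}
in which the fibers of $q$ are the planes of the family. Since $D$ has rational singularities, a vector bundle on $D$ and its pullback to $\widetilde D$ have the same cohomology. We also have $H^1(\cO_D(j))=H^2(\cO_D(j))=0$ for all $j$.

For a plane $\Pi\subset D$, let $\cI_\Pi\subset\cO_D$ be its ideal sheaf. There is a plane $\Pi'\subset D$ and an exact sequence
\begin{equation}\label{eq:spinor}
0\to\cI_{\Pi'}\to\cO_D^{\oplus2}\to\cI_\Pi(1)\to 0 .
\end{equation}
Indeed, we may assume that $\Pi=\{s_1=s_2=0\}$. The relations between $s_1$ and $s_2$ on $D$ are generated by $(s_2,-s_1)$ and $(s_3,-s_4)$. Projection to the first coordinate identifies the sheaf of relations with the ideal sheaf of $\Pi'=\{s_2=s_3=0\}$.

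\subsection{Admissible bundles}

\begin{dfn}
A vector bundle $E$ on a variety with a fixed line bundle $\cO(1)$ is called admissible if it is globally generated and $E^*(1)\simeq E$.
\end{dfn}

\begin{lem}\label{lem:admissible}
Let $E$ be an admissible bundle of rank $e$ on $X$.
\begin{enumerate}
\item If $X$ is a line, then $E\simeq\cO^{\oplus e/2}\oplus\cO(1)^{\oplus e/2}$.
\item Let $X$ be a plane, $\Sigma$, $D$ or $G$, and put $\kappa=4,3,4,5$ respectively. Then $H^0(X,E(-2))=0$ and
\begin{equation}\label{eq:Serre}
H^p(X,E(j))^*\simeq H^{\dim X-p}(X,E(-j-\kappa)).
\end{equation}
In particular, $H^2(X,E(-2))=0$ if $X$ is a plane.
\end{enumerate}
\end{lem}
\begin{proof}
On a line, the degrees of the summands of $E$ are nonnegative and are permuted by $d\mapsto 1-d$. This gives (1). The varieties in (2) are covered by lines, so $E(-2)$ has no sections. Their dualizing sheaves are $\cO(1-\kappa)$, and \eqref{eq:Serre} is Serre duality.
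\end{proof}

For the rest of the section, $E$ is an admissible bundle on $G$ such that
\begin{equation}\label{eq:hyp}
H^1(D,E(-1))=0\qquad\text{and}\qquad H^1(\Pi,E(-1))=0\ \text{ for every plane }\Pi\subset D.
\end{equation}
Since $E(-1)\simeq E^*$, these are the assumptions of Theorem \ref{thmA}. We put $c=-\chi(G,E(-2))$.

\begin{lem}\label{lem:vanishing}
Let $\Pi\subset D$ be a plane. Then $H^p(\Pi,E(j))=H^p(D,E(j))=0$ for $p>0$ and $j\ge -1$. Moreover, $H^1(D,E\T\cI_\Pi)=0$.
\end{lem}
\begin{proof}
The vanishing on $\Pi$ follows from \eqref{eq:hyp}, Lemma \ref{lem:admissible} and the Castelnuovo--Mumford theorem. Hence for $j\ge -1$ the bundle $E(j)$ has no higher direct images under the map $q$ in \eqref{eq:resolution}, and so $H^p(D,E(j))=0$ for $p\ge 2$.

For $p=1$ we use induction on $j$, starting from \eqref{eq:hyp}. Suppose that $j\ge -1$ and $H^1(D,E(j))=0$. Tensoring \eqref{eq:spinor} with $E(j)$ gives an embedding
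\[
H^1(D,E(j+1)\T\cI_\Pi)\hookrightarrow H^2(D,E(j)\T\cI_{\Pi'}).
\]
The target lies in an exact sequence between $H^1(\Pi',E(j))=0$ and $H^2(D,E(j))=0$. Thus the source vanishes, which for $j=-1$ is the last claim of the lemma. Together with $H^1(\Pi,E(j+1))=0$, this gives $H^1(D,E(j+1))=0$.
\end{proof}

The next lemma turns the Euler characteristic $c$ into a dimension.

\begin{lem}\label{lem:H1}
One has $\dim H^1(D,E(-2))=c$. The space $H^1(\Sigma,E(j))$ has dimension $c$ for $j=-1,-2$ and vanishes for all other $j$. Also $\chi(G,E(-3))=-c$.
\end{lem}
\begin{proof}
Let $p\ge2$ and $j\ge-1$. By Lemma \ref{lem:vanishing}, multiplication by the equation of $D$ embeds $H^p(G,E(j-1))$ into $H^p(G,E(j))$. These spaces vanish for large $j$, so $H^p(G,E(-2))=0$. Hence $E(-2)$ has cohomology on $G$ only in degree $1$, of dimension $c$. By \eqref{eq:Serre}, $E(-3)$ has cohomology on $G$ only in degree $3$, of the same dimension. This proves the last claim and shows that $H^1(G,E(-2))\simeq H^1(D,E(-2))$.

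By \eqref{eq:Serre} and Lemma \ref{lem:vanishing} we have $H^1(D,E(-3))=H^2(D,E(-3))=0$. Therefore $H^1(D,E(-2))\simeq H^1(\Sigma,E(-2))$. For $j\ge0$, the space $H^1(\Sigma,E(j))$ lies between $H^1(D,E(j))=0$ and $H^2(D,E(j-1))=0$. The remaining values of $j$ are covered by \eqref{eq:Serre} on $\Sigma$.
\end{proof}

\subsection{The criterion}
Write $D\subset\PP(\widehat V)$ with $\dim\widehat V=5$, and put $\widehat\cT=(\widehat V\T\cO_D)/\cO(-1)$. Note that $\widehat\cT|_\Sigma\simeq\cT\oplus\cO$.

\begin{prop}\label{prop:summand}
The bundle $\widehat\cT^{\oplus c}$ is a direct summand of $E|_D$.
\end{prop}
\begin{proof}
Let $H=H^0(D,E)$, and define a bundle $K$ on $D$ by the exact sequence
\begin{equation}\label{eq:K}
0\to K\to H\T\cO_D\to E\to 0 .
\end{equation}
Then $H^1(D,K)=0$.

We first show that $K(1)$ is globally generated. Let $\Pi\subset D$ be a plane. By Lemma \ref{lem:vanishing}, the map $H\to H^0(\Pi,E)$ is onto, so $H^1(\Pi,K)=0$. Also $H^2(\Pi,K(-1))\simeq H^1(\Pi,E(-1))=0$. Hence $K(1)|_\Pi$ is globally generated. Tensoring \eqref{eq:spinor} with $K$ gives an embedding
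\[
H^1(D,K(1)\T\cI_\Pi)\hookrightarrow H^2(D,K\T\cI_{\Pi'}).
\]
By \eqref{eq:K}, the target lies between $H^1(D,E\T\cI_{\Pi'})=0$ and $H\T H^2(D,\cI_{\Pi'})=0$. So every section of $K(1)$ on $\Pi$ extends to $D$. As the planes cover $D$, the claim follows.

Next, \eqref{eq:K} gives
\[
\Hom(K,\cO_D(-1))\simeq\Ext^1_D(E,\cO(-1))\simeq H^1(D,E(-2)).
\]
Let $U$ be the dual space. It has dimension $c$ by Lemma \ref{lem:H1}, and there is an evaluation map $\varepsilon\colon K\to U\T\cO(-1)$. Since $K(1)$ is globally generated, a nonzero map $K(1)\to\cO$ is nonzero on global sections. Hence the induced map $H^0(D,K(1))\to U$ is onto, and $\varepsilon$ has a right inverse $\iota\colon U\T\cO(-1)\to K$.

We have $H^0(\cO_D(1))=\widehat V^*$, so $\iota$ extends to a map $\alpha\colon U\T\widehat V\T\cO\to H\T\cO$. We have $\Ext^1_D(E,\cO)=0$, so $\varepsilon$ extends to a map $\beta\colon H\T\cO\to U\T\widehat V\T\cO$. The composition $\beta\alpha$ is a constant endomorphism of $U\T\widehat V$. It is the identity on $U\T v$ for every point $[v]\in D$, and hence it is the identity. Passing to quotients, we obtain maps $U\T\widehat\cT\to E\to U\T\widehat\cT$ whose composition is the identity.
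\end{proof}

\begin{thm}\label{thm:criterion}
Let $E$ be an admissible bundle on $G$ satisfying \eqref{eq:hyp}. Then
\[
E|_\Sigma\simeq\bigl(\cO\oplus\cO(1)\bigr)^{\oplus a}\oplus\bigl(\cO(1,0)\oplus\cO(0,1)\bigr)^{\oplus b}\oplus\bigl(\cT\oplus\cT^*(1)\bigr)^{\oplus c},
\]
where $c=-\chi(G,E(-2))$, $a=\chi(G,E(-1))+2c$ and $b=\frac12\rk E-a-3c$.
\end{thm}
\begin{proof}
An endomorphism of $\cT$ induces an endomorphism of $V=H^0(\Sigma,\cT)$ which preserves every line $[v]\in\Sigma$, so it is a scalar. Thus $\cT$ and $\cT^*(1)$ are indecomposable. They are not isomorphic, since their determinants are $\cO(1)$ and $\cO(2)$. By Proposition \ref{prop:summand}, $E|_\Sigma$ has the summand $\cT^{\oplus c}$. By admissibility it also has the summand $\cT^*(1)^{\oplus c}$. The Krull--Schmidt theorem gives
\[
E|_\Sigma\simeq(\cT\oplus\cT^*(1))^{\oplus c}\oplus E'.
\]

The space $H^1(\Sigma,\cT(-1))\simeq H^2(\Sigma,\cO(-2))$ is one-dimensional, and so is its Serre dual $H^1(\Sigma,\cT^*(-1))$. Lemma \ref{lem:H1} now shows that $H^1(\Sigma,E'(j))=0$ for all $j$. A vector bundle on a smooth quadric surface with this property is a sum of line bundles (see \cite{Kn,Ot}). By Lemma \ref{lem:admissible}(1), these line bundles have degree $0$ or $1$ on both rulings. The operation $F\mapsto F^*(1)$ exchanges $\cO$ with $\cO(1)$ and $\cO(1,0)$ with $\cO(0,1)$. This gives the decomposition, for some $a$ and $b$.

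The numbers $\chi(\Sigma,\Delta(-1))$ are $1$ for $\Delta=\cO(1)$, $-1$ for $\Delta=\cT$, and $0$ for the other standard bundles. Since $\Sigma$ is cut out in $G$ by two linear forms, Lemma \ref{lem:H1} gives
\[
a-c=\chi(G,E(-1))-2\chi(G,E(-2))+\chi(G,E(-3))=\chi(G,E(-1))+c .
\]
Finally, $\rk E=2a+2b+6c$.
\end{proof}

\section{Procesi bundles}\label{sec:Procesi}

In this section we state the known results that we use. We then derive their consequences for lines and planes in the Hilbert scheme.

\subsection{Hilbert schemes}
Let $A=\CC[x,y]$ and $\fm=(x,y)$, so that $R_n=A^{\T n}$. Let $H_n$ be the Hilbert scheme of ideals of colength $n$ in $A$. The ideals supported at the origin form a projective variety $Z_n\subset H_n$. The torus $T=(\CC^*)^2$ acts on $H_n$. Its fixed points are the ideals $I_\mu$, $\mu\vdash n$, spanned by the monomials $x^ay^b$ with $(a,b)\notin\mu$. Let $\cB$ be the tautological bundle with fibers $A/I$, and let $\cO(1)=\det\cB$.

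The isospectral Hilbert scheme $X_n$ is the reduced fiber product of $H_n$ and $\CC^{2n}$ over $\CC^{2n}/S_n$. The Procesi sheaf $\cP=\cP_n$ is the direct image of $\cO_{X_n}$ on $H_n$. It is a $T$-equivariant quotient of $R_n\T\cO$.

The nested Hilbert scheme $H_{n,n+1}$ parametrizes pairs of ideals $I\subset I'$ of colengths $n+1$ and $n$. It is smooth and irreducible of dimension $2n+2$ (see \cite[\S3.5]{H1}). Recording the support $z\in\CC^2$ of $I'/I$, we get maps
\begin{align*}
\pi\colon H_{n,n+1}&\to H_{n+1}\times\CC^2,& (I\subset I')&\mapsto(I,z),\\
\sigma\colon H_{n,n+1}&\to H_{n}\times\CC^2,& (I\subset I')&\mapsto(I',z).
\end{align*}
We use the following facts.
\begin{itemize}
\item[(h1)] (\cite[\S3]{H1}) The sheaf $\cP$ is locally free of rank $n!$ and is a quotient of $\cB^{\T n}$. One has $\cP^*(1)\simeq\cP$, so $\cP$ is admissible. The fiber of $\cP$ at $I_\mu$ is $R_n/J_\mu$, and its Frobenius character is $\widetilde H_\mu$.
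\item[(h2)] (\cite[\S3.8]{H1}) The natural map $g\colon H_{n,n+1}\times_{H_n}X_n\to X_{n+1}$ satisfies $Rg_*\cO=\cO$. Consequently $R\pi_*\cP_n$ is the sheaf $\cP_{n+1}$, on which the coordinates of $\CC^2$ act as $x_{n+1},y_{n+1}$.
\item[(h3)] (\cite{H2}, based on \cite{BKR}) The functor $\Phi_n=R\Gamma(H_n,\cP_n\T-)$ is an equivalence from the bounded derived category of coherent sheaves on $H_n$ to that of finitely generated $R_n\rtimes S_n$-modules.
\item[(h4)] (\cite{ES}) The map $\sigma$ identifies $H_{n,n+1}$ with $\operatorname{Proj}\operatorname{Sym}$ of the universal ideal sheaf on $H_n\times\CC^2$. The map $\pi$ identifies it with $\operatorname{Proj}\operatorname{Sym}$ of the dualizing sheaf of the universal subscheme of $H_{n+1}\times\CC^2$.
\end{itemize}

The pairing $(g,h)\mapsto (g(\partial)h)(0)$ embeds $R_n$ into its dual space and identifies $M_\mu$ with $(R_n/J_\mu)^*$. We also need the case $k=2$ of the $n!/k$ theorem.

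\begin{thm}[\cite{GKSX}]\label{thm:half}
Let $\mu,\nu\vdash n$ be obtained from a partition of $n+1$ by removing two different corners. Then $\dim(M_\mu\cap M_\nu)=n!/2$.
\end{thm}

\subsection{Lines and planes}
Let $I\subset I'$ be ideals supported at the origin with $\fm I'\subset I$. Every subspace between $I$ and $I'$ is an ideal. Hence each Grassmannian of $I'/I$ embeds into some $Z_n$, and $\cO(1)$ restricts to its Pl\"ucker line bundle. When $\dim I'/I=2$, we call $\PP(I'/I)$ a \emph{socle line}. All lines in the Grassmannians just described are socle lines.

Let $\bar R_n=(A/\fm^n)^{\T n}$. By (h1), there is an exact sequence of vector bundles on $Z_n$
\begin{equation}\label{eq:J}
0\to\cJ\to\bar R_n\T\cO\to\cP\to0 .
\end{equation}
The restriction of $\cP$ to a $T$-stable socle line was used in \cite{GKX} to prove Butler's conjecture. The following lemma is a geometric form of Theorem \ref{thm:half}.

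\begin{lem}\label{lem:lines}
Let $\ell\subset Z_n$ be a socle line. Then the map $R_n\to H^0(\ell,\cP)$ is onto, and $\cJ|_\ell$ is a sum of copies of $\cO$ and $\cO(-1)$.
\end{lem}
\begin{proof}
Socle lines are parametrized by a closed $T$-stable subset of $Z_{n+1}\times Z_{n-1}$. By Lemma \ref{lem:admissible}(1), the spaces $H^0(\ell,\cP)$ form a vector bundle of rank $3\,n!/2$ on it. So the lines for which the map is not onto form a closed $T$-stable subset. By the Borel fixed point theorem, it suffices to treat the case where $I$ and $I'$ are monomial.

In this case $\ell$ contains points $I_\mu$, $I_\nu$ with $\mu,\nu$ as in Theorem \ref{thm:half}. The kernel of the map lies in $J_\mu\cap J_\nu$. Hence its rank is at least $\dim(M_\mu+M_\nu)=3\,n!/2$, and it is onto.

It follows that $H^1(\ell,\cJ)=0$ for every $\ell$. As $\cJ$ is a subbundle of a trivial bundle, the second claim follows.
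\end{proof}

\begin{cor}\label{cor:planes}
Let $\Pi\subset Z_n$ be a plane in a Grassmannian of $I'/I$, where $\fm I'\subset I\subset I'$. Then $H^p(\Pi,\cP(j))=0$ for $p>0$ and $j\ge-p$.
\end{cor}
\begin{proof}
By \eqref{eq:J} and Serre duality,
\[
H^1(\Pi,\cP(-1))\simeq H^2(\Pi,\cJ(-1))\simeq H^0(\Pi,\cJ^*(-2))^*.
\]
The last space is zero, because by Lemma \ref{lem:lines} the bundle $\cJ^*(-2)$ has no sections on any line in $\Pi$. Also $H^2(\Pi,\cP(-2))=0$ by Lemma \ref{lem:admissible}. It remains to apply the Castelnuovo--Mumford theorem.
\end{proof}

\subsection{Planes as fibers of the nested Hilbert scheme}
The maps $\pi$ and $\sigma$ are not flat, so restriction to their fibers needs an argument.

\begin{lem}\label{lem:basechange}
Let $Y$ be a smooth variety, $o\in Y$, and $\Pi=\PP^2\times\{o\}$. Let $X\subset\PP^2\times Y$ be the zero scheme of a section of $\cO(1)^{\oplus e}$ which vanishes on $\Pi$, and assume that $X$ has codimension $e$. Let $f\colon X\to Y$ be the projection and let $F$ be a vector bundle on $X$. Then the restriction map
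\[
H^0\bigl(Rf_*F\T^L\CC_o\bigr)\to H^0(\Pi,F)
\]
is surjective if $H^2(\Pi,F(-1))=0$, and injective if $H^1(\Pi,F(-1))=H^2(\Pi,F(-2))=0$.
\end{lem}
\begin{proof}
The Koszul complex of the section resolves $\cO_X$, and its differential vanishes on $\Pi$. Regarding $F$ as a sheaf on $\PP^2\times Y$, we get
\[
\mathcal{T}or_j(F,\cO_\Pi)\simeq F\T_{\cO_X}\mathcal{T}or_j(\cO_X,\cO_\Pi)\simeq F(-j)|_\Pi^{\oplus\binom ej}.
\]
Base change for the flat map $\PP^2\times Y\to Y$ gives a spectral sequence
\[
E_2^{p,-j}=H^p(\Pi,F(-j))^{\oplus\binom ej}\ \Longrightarrow\ H^{p-j}\bigl(Rf_*F\T^L\CC_o\bigr),
\]
and the restriction map is its edge map to $E_2^{0,0}$. The only possible differential from $E_2^{0,0}$ goes to $E_2^{2,-1}$. The only other terms of total degree zero are $E_2^{1,-1}$ and $E_2^{2,-2}$.
\end{proof}

\begin{prop}\label{prop:down}
Let $I\in Z_{n+1}$, and assume that the socle of $A/I$ has dimension $3$. Let $\Pi\subset Z_n$ be the plane of ideals containing $I$. Then the substitution $x_{n+1}=y_{n+1}=0$ induces an isomorphism
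\[
\cP_{n+1}|_I\big/(x_{n+1},y_{n+1})\ \simeq\ H^0(\Pi,\cP_n).
\]
\end{prop}
\begin{proof}
Near $o=(I,0)\in H_{n+1}\times\CC^2$, the universal ideal sheaf has a minimal resolution $\cO^3\to\cO^4$. The transposed matrix presents the dualizing sheaf of the universal subscheme, and it vanishes at $o$. By (h4), over a neighborhood $Y$ of $o$ the map $\pi$ is as in Lemma \ref{lem:basechange}, with $e=4$. The codimension is indeed $2+(2n+4)-(2n+2)=4$. Now apply the lemma to $F=\cP_n$, using (h2) and Corollary \ref{cor:planes}.
\end{proof}

Let $\cE$ be the derived restriction of $R\sigma_*\cP_{n+1}^*$ to $H_n\times\{0\}$.

\begin{prop}\label{prop:up}
One has $\cE\simeq(\cP_n^*)^{\oplus(n+1)}$. Let $I'\in Z_n$ satisfy $\dim I'/\fm I'=3$, and let $\Pi\subset Z_{n+1}$ be the plane of ideals between $\fm I'$ and $I'$. Then the restriction map $\cE|_{I'}\to H^0(\Pi,\cP_{n+1}^*)$ is onto.
\end{prop}
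\begin{proof}
The first claim is a formal consequence of Haiman's theorems. We have $\Hom(\cP_n^*,-)=H^0(\Phi_n(-))$, so (h3) and the Yoneda lemma give $\Phi_n(\cP_n^*)\simeq R_n\rtimes S_n$. By the projection formula and (h2),
\[
R\Gamma\bigl(H_n\times\CC^2,\ \cP_n\T R\sigma_*\cP_{n+1}^*\bigr)\simeq R\Gamma\bigl(H_{n,n+1},\ \cP_n\T\cP_{n+1}^*\bigr)\simeq\Phi_{n+1}(\cP_{n+1}^*)\simeq R_{n+1}\rtimes S_{n+1}
\]
as modules over $R_{n+1}\rtimes S_n$. This module is free of rank $n+1$. Setting $x_{n+1}=y_{n+1}=0$, we get $\Phi_n(\cE)\simeq(R_n\rtimes S_n)^{\oplus(n+1)}$, and the claim follows from (h3).

Near $o=(I',0)$, the universal ideal sheaf has a minimal resolution $\cO^2\to\cO^3$. By (h4), over a neighborhood of $o$ the map $\sigma$ is as in Lemma \ref{lem:basechange}, with $e=2$. The lemma applies to $F=\cP_{n+1}^*$, because $H^2(\Pi,\cP_{n+1}^*(-1))=H^2(\Pi,\cP_{n+1}(-2))=0$.
\end{proof}

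\section{Macdonald polynomials and Euler characteristics}\label{sec:Macdonald}

In this section we introduce the Grassmannian to which Theorem \ref{thm:criterion} will be applied. We then compute the two Euler characteristics that enter the multiplicities.

\subsection{The Grassmannian}
From now on $N\ge8$, $r=N-4$ and $\la=(r,3,2,1)\vdash N+2$. Thus
\[
I_\la=(x^r,\ x^3y,\ x^2y^2,\ xy^3,\ y^4)\subset\fm^4 .
\]
The socle $W$ of $A/I_\la$ has the basis
\[
w_1=xy^2,\qquad w_2=x^2y,\qquad w_3=y^3,\qquad w_4=x^{r-1},
\]
corresponding to the corners of $\la$. For a subspace $U\subset W$, we write $I_\la+U$ for its preimage in $A$. The map $U\mapsto I_\la+U$ embeds $G=\Gr(2,W)$ into $Z_N$.

In Pl\"ucker coordinates $G$ is the quadric $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$. We put
\[
D=G\cap\{p_{34}=0\}=\{U:\ U\cap\langle w_1,w_2\rangle\ne0\},\qquad \Sigma=D\cap\{p_{12}=0\}.
\]
Then $\Sigma\subset\PP(V)$, where $V$ has the basis
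\[
v_1=w_1\wedge w_3,\qquad v_2=w_1\wedge w_4,\qquad v_3=w_2\wedge w_4,\qquad v_4=w_2\wedge w_3 .
\]
In the dual coordinates $\Sigma=\{s_1s_3=s_2s_4\}$. The point $[v_i]$ is the monomial ideal of the partition $\mu^i$ from \eqref{eq:four}.

\subsection{Specialized Macdonald polynomials}
Let $q$ and $t$ record the degrees in $x$ and $y$, and let $(t;t)_m=(1-t)\cdots(1-t^m)$. Macdonald's formula $P_\mu(X;1,t)=e_{\mu'}(X)$ \cite[Ch.~VI, (4.14)]{M} takes the following form for the modified polynomials:
\[
\widetilde H_\mu(X;1,t)=\prod_j(t;t)_{\mu'_j}\,h_{\mu'_j}\Bigl[\frac X{1-t}\Bigr].
\]
We pair this with $p_1^n$, where $n=|\mu|$. By (h1), the Hilbert series of $R_n/J_\mu$ with respect to the degree in $y$ equals
\begin{equation}\label{eq:Hilbert}
n!\prod_{(a,b)\in\mu}\frac{1-t^{b+1}}{(b+1)(1-t)}=n!\prod_{(a,b)\in\mu}\frac{\varphi(t)}{\varphi(t^{b+1})},\qquad\text{where }\ \varphi(z)=\frac{\log z}{z-1}.
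\end{equation}
Here $t$ is taken near $1$. The function $\varphi$ is analytic there, and $\varphi(1-h)=\sum_{m\ge0}h^m/(m+1)$.

\begin{prop}\label{prop:Euler}
One has $\chi(G,\cP(-1))=\frac{17}{72}\,N!$ and $\chi(G,\cP(-2))=-\frac1{72}\,N!$.
\end{prop}
\begin{proof}
We localize with respect to the torus scaling $y$. Let $b_i$ be the degree of $w_i$ in $y$, and put $z_i=t^{b_i+1}$. The $b_i$ are distinct, so the fixed points in $G$ are the six subspaces $\langle w_i,w_j\rangle$.

At such a point the cotangent weights are $z_i/z_k$ and $z_j/z_k$ with $k\ne i,j$. We linearize $\cO(-1)$ so that its weight there is $z_iz_j$. By \eqref{eq:Hilbert}, the fiber of $\cP$ has character $N!\,\gamma(t)\varphi(z_i)\varphi(z_j)$, where $\gamma(t)$ does not depend on $i,j$ and $\gamma(1)=1$. Put
\[
u_i=\frac{\varphi(z_i)}{\prod_{k\ne i}(1-z_i/z_k)},\qquad m_d(t)=\sum_{i=1}^4u_iz_i^d .
\]
The Atiyah--Bott formula shows that the equivariant Euler characteristic of $\cP(-d)$ is $N!\,\gamma(t)$ times
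\[
\sum_{i<j}u_iu_j(z_iz_j)^d\Bigl(1-\frac{z_i}{z_j}\Bigr)\Bigl(1-\frac{z_j}{z_i}\Bigr)
=\sum_{i,j}u_iu_j(z_iz_j)^d\Bigl(1-\frac{z_i}{z_j}\Bigr)=m_d(t)^2-m_{d+1}(t)\,m_{d-1}(t).
\]

The sum $m_d(t)$ is $-z_1z_2z_3z_4$ times the divided difference of $z^{d-1}\varphi(z)$ at $z_1,\dots,z_4$. Hence its limit $m_d$ as $t\to1$ is the coefficient of $h^3$ in $(1-h)^{d-1}\bigl(1+\frac h2+\frac{h^2}3+\frac{h^3}4\bigr)$. This gives
\[
m_0=\tfrac{25}{12},\qquad m_1=\tfrac14,\qquad m_2=-\tfrac1{12},\qquad m_3=\tfrac1{12}.
\]
Therefore $m_1^2-m_0m_2=\frac{17}{72}$ and $m_2^2-m_1m_3=-\frac1{72}$.
\end{proof}

\section{Garsia--Haiman modules and standard bundles}\label{sec:GH}

We keep the notation of Section \ref{sec:Macdonald}. The two families of planes in $D$ are parametrized by socle lines in $Z_{N-1}$ and in $Z_{N+1}$. The first family gives the $\Ext$ vanishing required by the criterion. The second shows that all sections of $\cP=\cP_N$ on $D$ come from polynomials.

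\subsection{Ext vanishing}

\begin{prop}\label{prop:Ext}
One has $H^1(D,\cP^*)=0$.
\end{prop}
\begin{proof}
Let $C'\subset Z_{N-1}$ be the socle line of ideals $I_\la+U'$, where $U'\subset W$ is a hyperplane containing $w_1,w_2$. The planes $\{U:U\subset U'\}$ form one of the two families in $D$. Let $q\colon\widetilde D\to C'$ be the corresponding map \eqref{eq:resolution}. By Corollary \ref{cor:planes}, the bundle $\cP^*\simeq\cP(-1)$ has no higher cohomology on the fibers of $q$. Hence $\cN=q_*\cP^*$ is a vector bundle whose formation commutes with base change, and $H^1(D,\cP^*)=H^1(C',\cN)$.

There is a natural map $\widetilde D\to H_{N-1,N}$ lying over the inclusion $C'\times\{0\}\subset H_{N-1}\times\CC^2$. Restriction along it, combined with Proposition \ref{prop:up} for $n=N-1$, gives a map of bundles
\[
\psi\colon(\cP_{N-1}^*)^{\oplus N}|_{C'}\simeq\cE|_{C'}\longrightarrow\cN .
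\]

Consider the point $I'=I_\la+\langle w_1,w_2,w_3-w_4\rangle$ of $C'$. It is generated by the three elements $xy^2$, $x^2y$ and $y^3-x^{r-1}$. Indeed, the mixed generators of $I_\la$ are multiples of the first two, and
\[
y^4=y(y^3-x^{r-1})+x^{r-3}\cdot x^2y,\qquad x^r=y\cdot xy^2-x(y^3-x^{r-1}).
\]
Since $\fm I'\subset I_\la$ and $\dim I'/I_\la=3$, we get $\fm I'=I_\la$. So the fiber of $q$ over $I'$ is the plane of Proposition \ref{prop:up}, and $\psi$ is onto at $I'$.

Thus the cokernel of $\psi$ is a torsion sheaf. By Lemma \ref{lem:admissible}(1), the image of $\psi$ is a quotient of a sum of copies of $\cO$ and $\cO(-1)$. Neither sheaf has $H^1$ on $C'\simeq\PP^1$. Hence $H^1(C',\cN)=0$.
\end{proof}

\subsection{The ring of functions}

\begin{prop}\label{prop:onto}
The map $R_N\to H^0(D,\cP)$ is onto.
\end{prop}
\begin{proof}
Let $C\subset Z_{N+1}$ be the socle line of ideals $I_L=I_\la+L$, where $L$ is a line in $\langle w_1,w_2\rangle$. The planes $\Pi_L=\{U:U\supset L\}$ form the other family in $D$. Let $q\colon\widetilde D\to C$ now denote the map \eqref{eq:resolution} for this family.

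We claim that the socle of $A/I_L$ is $W/L$ for every $L$. The ideal $I_L$ is homogeneous for the total degree, and $L$ lies in degree $3$. Let $h\in A$ be homogeneous with $\fm h\subset I_L$. If $\deg h\ne2$, then $\fm h\subset I_\la$, so $h\in I_\la+W$. If $\deg h=2$, then $xh$ and $yh$ lie in the one-dimensional degree $3$ part of $I_L$, which forces $h=0$. This proves the claim, and so Proposition \ref{prop:down} applies to $I_L$ and $\Pi_L$.

By Corollary \ref{cor:planes}, $\cG=q_*\cP$ is a vector bundle on $C$ with fibers $H^0(\Pi_L,\cP)$. The substitution $x_{N+1}=y_{N+1}=0$ defines a map $R_{N+1}\T\cO_C\to\cG$. Proposition \ref{prop:down} describes this map on each fiber. Since $C$ is reduced, we obtain an exact sequence of vector bundles on $C$
\[
\cP_{N+1}^{\oplus2}\xrightarrow{\ (x_{N+1},\,y_{N+1})\ }\cP_{N+1}\longrightarrow\cG\longrightarrow0 .
\]
The kernel of $\cP_{N+1}\to\cG$ is therefore globally generated, and it has no $H^1$ on $C\simeq\PP^1$. Together with Lemma \ref{lem:lines}, this shows that both maps
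\[
R_{N+1}\to H^0(C,\cP_{N+1})\to H^0(C,\cG)=H^0(D,\cP)
\]
are onto. Their composition factors through $R_{N+1}/(x_{N+1},y_{N+1})=R_N$.
\end{proof}

\begin{thm}\label{thm:PW}
The bundle $\cP|_G$ is admissible and satisfies \eqref{eq:hyp}. One has
\[
\cP|_\Sigma\simeq\Bigl(\cO^{\oplus19}\oplus\cT\oplus\cO(1,0)^{\oplus14}\oplus\cO(0,1)^{\oplus14}\oplus\cT^*(1)\oplus\cO(1)^{\oplus19}\Bigr)^{\oplus N!/72},
\]
and the map $R_N\to H^0(\Sigma,\cP)$ is onto.
\end{thm}
\begin{proof}
Admissibility is (h1), and \eqref{eq:hyp} holds by Corollary \ref{cor:planes} and Proposition \ref{prop:Ext}. We apply Theorem \ref{thm:criterion}. In units of $N!/72$, Proposition \ref{prop:Euler} gives $c=1$, $a=17+2=19$ and $b=36-19-3=14$.

Since $H^1(D,\cP(-1))=0$, every section of $\cP$ on $\Sigma$ extends to $D$. So the last claim follows from Proposition \ref{prop:onto}.
\end{proof}

\subsection{The lattice of four modules}
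Let $F$ be a globally generated bundle on $\Sigma$. The duals of its fibers at $[v_1],\dots,[v_4]$ are subspaces of $H^0(\Sigma,F)^*$. We denote the resulting configuration by $\mathsf C(F)$. This construction commutes with direct sums.

\begin{lem}\label{lem:standard}
The configurations of the standard bundles are
\begin{gather*}
\mathsf C(\cO)=\one_{\{1,2,3,4\}},\qquad \mathsf C\bigl(\cO(1,0)\oplus\cO(0,1)\bigr)=\bigoplus_{S\text{ an edge}}\one_S,\qquad \mathsf C(\cO(1))=\bigoplus_{|S|=1}\one_S,\\
\mathsf C(\cT)=\bigoplus_{|S|=3}\one_S,\qquad \mathsf C(\cT^*(1))=\bF\oplus\bigoplus_{S\text{ an edge}}\one_S .
\end{gather*}
\end{lem}
\begin{proof}
The points $[v_i]$ are the points $\{0,\infty\}^2$ of $\PP^1\times\PP^1$, and two of them lie on a common ruling exactly when they form an edge. This settles the line bundles. For $\cT$ we have $H^0(\Sigma,\cT)=V$, and the four subspaces are the coordinate hyperplanes $v_i^\perp\subset V^*$.

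For the last bundle we use the exact sequence $0\to\cT^*(1)\to V^*\T\cO(1)\to\cO(2)\to0$. It identifies $H^0(\Sigma,\cT^*(1))$ with the space of bilinear forms $\theta$ on $V$ such that $\theta(v,v)=0$ for all $[v]\in\Sigma$. The value of $\theta$ at $[v_i]$ is $\theta(\,\cdot\,,v_i)$. So the dual space is the quotient of $V\T V$ by the span of the tensors $v\T v$ with $[v]\in\Sigma$, and the $i$-th subspace is the image of $V\T v_i$.

Let $v_{ji}$ be the image of $v_j\T v_i$. The only quadratic relation on $\Sigma$ is $s_1s_3=s_2s_4$. Hence the defining relations of the quotient are
\[
v_{ii}=0,\qquad v_{ij}+v_{ji}=0\ \text{ for each edge }\{i,j\},\qquad v_{31}+v_{42}+v_{13}+v_{24}=0 .
\]
Each edge $S=\{i,j\}$ contributes a summand $\one_S$ spanned by $v_{ij}$. The vectors $v_{31},v_{42},v_{13},v_{24}$ span a complementary summand isomorphic to $\bF$.
\end{proof}

\begin{thm}\label{thm:config}
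The configuration $(\sum_iM_i;\,M_1,M_2,M_3,M_4)$ is isomorphic to $\mathsf C(\cP|_\Sigma)$, which is the direct sum of $N!/72$ copies of \eqref{eq:config}.
\end{thm}
\begin{proof}
The description of $\mathsf C(\cP|_\Sigma)$ follows from Theorem \ref{thm:PW} and Lemma \ref{lem:standard}. In particular, its four subspaces span $H^0(\Sigma,\cP)^*$. By the last claim of Theorem \ref{thm:PW}, this space embeds into $R_N^*$. By (h1), the embedding takes the $i$-th subspace to $(R_N/J_i)^*=M_i$.
\end{proof}

\begin{cor}\label{cor:ring}
One has $R_N/(J_1\cap J_2\cap J_3\cap J_4)\simeq H^0(\Sigma,\cP)$.
\end{cor}
\begin{proof}
The kernel of the surjection $R_N\to H^0(\Sigma,\cP)$ is the annihilator of $\sum_iM_i$, which is $\bigcap_iJ_i$.
\end{proof}

\begin{cor}\label{cor:main}
Let $N\ge8$. The lattice generated by $M_1,M_2,M_3,M_4$ under sum and intersection maps onto the lattice of all subspaces of $\QQ^3$. Hence it is infinite and not distributive. No basis of $R_N$, bihomogeneous or not, contains a basis of each of these four modules.
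\end{cor}
\begin{proof}
In a direct sum of configurations, sums and intersections are computed in each summand separately. So by Theorem \ref{thm:config} our lattice maps onto the lattice generated by the four lines of $\bF$. These lines are four rational points of the projective plane in general position. By the classical M\"obius net construction, joins and meets produce from them exactly the subspaces defined over $\QQ$. Finally, subspaces spanned by subsets of one basis generate a distributive lattice.
\end{proof}

\begin{example}
The failure of distributivity can be read off from dimensions. By \eqref{eq:config},
\[
\dim\bigl(M_1\cap(M_2+M_3+M_4)\bigr)=\frac{53}{72}\,N!,\qquad
\dim\sum_{j=2}^4(M_1\cap M_j)=\frac{52}{72}\,N! .
\]
For $N=8$ the four diagrams are $(4,3,1)$, $(3,3,1,1)$, $(3,2,2,1)$ and $(4,2,2)$, and the two dimensions are $29680$ and $29120$. For all $N\ge 8$ we also obtain
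\[
\dim(M_1\cap M_3)=\dim(M_2\cap M_4)=\frac7{24}\,N!,\qquad \dim\bigcap_iM_i=\frac{19}{72}\,N!,\qquad \dim\sum_iM_i=\frac94\,N! .
\]
\end{example}

\begin{rem}
Any three of the four lines of $\bF$ are linearly independent. Hence any three of the modules $M_1,\dots,M_4$ do have a common basis, and none of the four can be dropped from the counterexample.
\end{rem}

\end{document}
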